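\documentclass[a4paper,aps,amsmath,amssymb,pra]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Exact limits on normal mode splitting and cooling of a movable mirror in a Kerr cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a movable mirror weakly coupled to a driven Kerr cavity, without linearizing the cavity field. We derive an exact spectral representation of the radiation pressure noise and response, valid for every nonlinearity, detuning and drive, including photon blockade and the critical region. It shows that a Kerr medium cannot narrow any optical resonance of nonzero frequency. It also gives a laser power below which normal mode splitting (NMS) is impossible, an upper bound on the optical damping, and the least power needed to reach a given phonon number $N$. For resolved sidebands and $N\le1$, the best Kerr medium lowers this power by exactly the factor $N+1$.
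\end{abstract}

\maketitle

\section{Introduction}

Radiation pressure in a driven cavity can damp and cool a mechanical oscillator \cite{marquardt,wilsonrae,rmp}. At higher power the mechanical and optical fluctuations hybridize and show normal mode splitting (NMS) \cite{marquardt,dobrindt}. Both effects are governed by the fluctuations of the intracavity photon number, so both change when the photons interact through a Kerr medium.

Kumar, Bhattacherjee and ManMohan \cite{kumar} found that a Kerr medium weakens NMS and cooling at fixed detuning, and attributed this to photon blockade. At other working points the medium improves cooling \cite{nation,laflamme}. This has been observed in superconducting circuits \cite{zoepfl,deeg} (see also \cite{bothner}) and analyzed in detail by Diaz-Naufal \emph{et al.} \cite{diaz}. These theories linearize the field around a classical amplitude. Linearization cannot describe photon blockade, and it is uncontrolled near the bifurcation, where the largest gain is predicted. Strongly nonlinear coolers have been treated as two-level systems \cite{wzi,rabl} or through their dressed states \cite{sengupta}.

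The steady state of the Kerr cavity is known exactly \cite{drummond}. Stannigel, Rabl and Zoller \cite{stannigel} rederived it by adding a second cavity that absorbs the output of the first. The method was extended in \cite{roberts}, and explained by a hidden time-reversal symmetry that also makes certain correlation functions time symmetric \cite{htrs}. This symmetry has since been applied to switching rates \cite{carde,noachtar}. To our knowledge, no limit on the backaction of a Kerr cavity has been established at arbitrary nonlinearity.

In this paper we obtain such limits. We take the two-cavity construction and its dark state from \cite{stannigel}, and show that the exchange symmetry of the two cavities fixes the analytic form of the exact noise and response, Eqs.~(\ref{Pi})--(\ref{herglotz}). From this we derive a threshold for NMS, Eq.~(\ref{nms}), a bound on the optical damping, Eq.~(\ref{damp}), and a minimum cooling power, Eq.~(\ref{power}), and we determine where they are attained. We also prove that the reduction of the damping in the setting of \cite{kumar} holds for every repulsive nonlinearity and every drive.

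\section{The Model}

We use the model of \cite{kumar}. With $\hbar=1$, in the frame of the laser,
\begin{equation}
H=(\omega_c-\omega_L)n+\eta a^{\dagger2}a^2+\epsilon(a+a^\dagger)+\Omega b^\dagger b-gn(b+b^\dagger),\qquad n=a^\dagger a .
\end{equation}
Here $a$ is the cavity mode, $b$ is the mirror mode and $g$ is the single-photon coupling. The Kerr coefficient $\eta$ may have either sign, and the phase of $a$ is chosen so that $\epsilon>0$. The mirror has energy decay rate $\Gamma_m$ and bath occupation $n_{th}$. The field amplitude decays into vacuum at the rate $\kappa$. We write
\begin{equation}
\Phi=\epsilon^2/2\kappa .
\end{equation}
This is the incident photon flux if the input mirror is the only loss. With further losses the incident flux exceeds $\Phi$, and the bounds below still hold for it.

We absorb the static displacement of the mirror into the detuning $\Delta$. The cavity alone then obeys
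\begin{equation}
\dot\rho=\mathcal L\rho=-i(h\rho-\rho h^\dagger)+2\kappa a\rho a^\dagger,\qquad
h=(\Delta-i\kappa)n+\eta a^{\dagger2}a^2+\epsilon(a+a^\dagger).
\end{equation}
Let $\bar n$ be the stationary photon number and $\delta n=n-\bar n$. The cavity acts on the mirror through its noise and its response,
\begin{equation}
S(\omega)=\int_{-\infty}^{\infty}dt\,e^{i\omega t}\langle\delta n(t)\delta n(0)\rangle,\qquad
\Pi(\omega)=-i\int_0^\infty dt\,e^{i\omega t}\langle[n(t),n(0)]\rangle .
\end{equation}
We keep the self-energy of the mirror to order $g^2$, as is appropriate for weak single-photon coupling. The eigenfrequencies are then the zeros of
\begin{equation}\label{D}
D(\omega)=\omega^2+i\Gamma_m\omega-\Omega^2-2\Omega g^2\Pi(\omega).
\end{equation}
When the total damping is small compared with $\kappa$ and $\Omega$, the optical damping and the final phonon number are \cite{marquardt,rmp}
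\begin{equation}\label{nf}
\Gamma_{opt}=g^2[S(\Omega)-S(-\Omega)]=-2g^2\,\im\Pi(\Omega),\qquad
n_f=\frac{\Gamma_mn_{th}+g^2S(-\Omega)}{\Gamma_m+\Gamma_{opt}} .
\end{equation}
The linearized theories use Eqs.~(\ref{D}) and (\ref{nf}) with Gaussian approximations to $S$ and $\Pi$. We make no approximation to $S$ or $\Pi$.

To write the steady state we follow \cite{stannigel}. Take two copies $a_1,a_2$ of the mode, with operators $h_1,h_2$, and put
\begin{equation}
c=\frac{a_1-a_2}{\sqrt2},\qquad d=\frac{a_1+a_2}{\sqrt2},\qquad
B=[\Delta-i\kappa+\eta(c^\dagger c+d^\dagger d)]\,d+\sqrt2\,\epsilon .
\end{equation}
We identify a vector of the mode $d$ with its product with the vacuum of $c$. Let $\psi=\sum_k\psi_k\ket k$ be the unit vector of this kind with $B\psi=0$. Its Fock amplitudes and the probabilities $p_k=|\psi_k|^2$ obey
\begin{equation}\label{rec}
\sqrt{k+1}\,z_k\psi_{k+1}=-\sqrt2\,\epsilon\psi_k,\qquad
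\frac{p_{k+1}}{p_k}=\frac{2\epsilon^2}{(k+1)|z_k|^2},\qquad z_k=\Delta+\eta k-i\kappa .
\end{equation}
Since $|z_k|\ge\kappa$, all moments of $p_k$ are finite. On the vacuum of $c$ the operator $h_1-h_2$ acts as $c^\dagger B$, so
\begin{equation}\label{dark}
a_1\psi=a_2\psi,\qquad h_1\psi=h_2\psi .
\end{equation}
The steady state is $\rho=\Tr_2\ket\psi\bra\psi$, and $\bar n=\frac12\sum_kkp_k$.

We shall need one more vector. With $\hat z=\Delta+\eta d^\dagger d-i\kappa$, let
\begin{equation}\label{u}
u=-a_1\psi=-d\psi/\sqrt2=\epsilon\hat z^{-1}\psi .
\end{equation}
Then $\|u\|^2=\bar n$. Since $\im z_k^{-1}=\kappa/|z_k|^2$, we also have $\im\langle\psi|u\rangle=\kappa\bar n/\epsilon$.

\section{Dynamics of the cavity fluctuations}

We first express the cavity dynamics in the two-mode space. For a two-mode vector $\phi$ let $\rho_\phi=\Tr_2\ket\phi\bra\psi$. By Eq.~(\ref{dark}), $\bra\psi h_1^\dagger=\bra\psi h_2^\dagger$ and $\bra\psi a_1^\dagger=\bra\psi a_2^\dagger$. Operators of the second mode can be moved cyclically under $\Tr_2$. Hence $\mathcal L\rho_\phi=-i\rho_{K\phi}$, where
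\begin{equation}\label{K}
K=h_1-h_2^\dagger+2i\kappa a_2^\dagger a_1=J-2i\kappa c^\dagger c,\qquad J=c^\dagger B+B^\dagger c .
\end{equation}
For the second form we used $n_1-n_2=c^\dagger d+d^\dagger c$ and $2a_2^\dagger a_1=(d^\dagger-c^\dagger)(d+c)$.

Although $K$ is unbounded, it defines a unique evolution. Its part $K_0$ without the drive conserves $n_1+n_2$ and is a direct sum of finite dissipative matrices. The drive $\sqrt2\epsilon(c+c^\dagger)$ has relative bound zero with respect to $K_0$, because $2\kappa\|c\phi\|^2\le\|\phi\|\,\|K_0\phi\|$. A symmetric perturbation of relative bound zero preserves the property of generating a contraction semigroup \cite{kato}. So $e^{-iKt}$ exists, and vectors of finite photon number form a core for $K$. We compute on this core and extend by closure. The regression theorem now gives, for polynomials $A,A'$ in $a,a^\dagger$,
\begin{equation}\label{reg}
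\langle A(t)A'(0)\rangle=\bra\psi A_1e^{-iKt}A_1'\ket\psi,\qquad t\ge0 .
\end{equation}
All spectra are therefore matrix elements of $R(\omega)=(\omega-K)^{-1}$, which exists for $\im\omega>0$.

Let $P_e$ and $P_o$ project on even and odd values of $c^\dagger c$. The operator $\Sigma=P_e-P_o$ exchanges the two cavities. As $J$ changes $c^\dagger c$ by one, $\Sigma K\Sigma=-K^\dagger$. For the same reason $(\theta P_o+\theta^*P_e)J$ is Hermitian for every complex $\theta$. With $\omega=x+iy$ and $\theta=x+i\nu$ we obtain
\begin{equation}\label{key}
\im\bra\phi(\theta P_o+\theta^*P_e)(\omega-K)\ket\phi
=x\left[(y+\nu)\|P_o\phi\|^2+(y-\nu)\|P_e\phi\|^2+2\kappa\|c\phi\|^2\right].
\end{equation}
The parameters $\eta$, $\Delta$ and $\epsilon$ have dropped out of the right side. We use this identity twice, each time with $\|c\phi\|\ge\|P_o\phi\|$.

First take $\nu=-\kappa$. The bracket is then at least $(y+\kappa)\|\phi\|^2$. In the quadrant $Q=\{x>0,\ y>-\kappa\}$ this gives
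\begin{equation}
\|(\omega-K)\phi\|\ge\frac{x(y+\kappa)}{\sqrt{x^2+\kappa^2}}\,\|\phi\| .
\end{equation}
The norm of a resolvent diverges at the boundary of its domain, so this boundary does not meet $Q$. Thus $R$ is analytic in all of $Q$, and by the exchange symmetry also for $x<0$, $y>-\kappa$. \emph{Every oscillating mode in a stationary correlation function decays at least at the bare rate $\kappa$.} Slower modes, such as switching between branches, are purely relaxational. (A bound of similar form was recently proved for atomic arrays in the strong-driving limit, by a different argument \cite{poddubny}.)

Next define an operator on the mode $d$, and a new variable, by
\begin{equation}
G(\omega)=\frac1\omega\,{}_c\bra0\,cR(\omega)c^\dagger\ket0_c,\qquad \zeta=\omega(\omega+2i\kappa).
\end{equation}
The map $\omega\mapsto\zeta=(\omega+i\kappa)^2+\kappa^2$ takes $Q$ conformally onto the upper half plane, and $\im\zeta=2x(y+\kappa)$. In Eq.~(\ref{key}) take $\nu=y$ and $\phi=Rc^\dagger f$, with $f$ a vector of the mode $d$. The left side equals $-|\omega|^2\im\bra fG\ket f$. The right side is at least $\im\zeta\,\|P_o\phi\|^2$, and $\|P_o\phi\|\ge|\omega|\,\|Gf\|$. Therefore, throughout $Q$,
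\begin{equation}\label{Gbound}
-\im\bra fG\ket f\ge\im\zeta\,\|Gf\|^2,\qquad\text{and hence}\qquad\|G\|\le\frac1{\im\zeta}.
\end{equation}

We now express $S$ and $\Pi$ through $G$. Let $\chi=\delta n_1\psi$ and $F(\omega)=\bra\chi R(\omega)\ket\chi$. By Eq.~(\ref{reg}), $\Pi(\omega)=F(\omega)+F(-\omega^*)^*$, and $S(\omega)=-2\,\im F(\omega)$ for real $\omega\ne0$. We have
\begin{equation}
\chi=\chi_0-c^\dagger u/\sqrt2,\qquad\chi_0=(\tfrac12d^\dagger d-\bar n)\psi .
\end{equation}
The identity $Bd^\dagger d=(d^\dagger d+1)B-\sqrt2\epsilon$ gives $K\chi_0=K^\dagger\chi_0=-\epsilon c^\dagger\psi/\sqrt2$. Applying $R=(1+RK)/\omega=(1+KR)/\omega$ to the term $\chi_0$ on either side, we find
\begin{equation}
F(\omega)=\frac{\|\chi_0\|^2}{\omega}+\frac1{2\omega}\big(\epsilon\bra\psi+\omega\bra u\big)G(\omega)\big(\epsilon\ket\psi+\omega\ket u\big).
\end{equation}
The exchange symmetry implies $R(-\omega^*)^\dagger=-\Sigma R(\omega)\Sigma$, and so $G(-\omega^*)^\dagger=G(\omega)$. The response and the noise are finally obtained as
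\begin{align}
\Pi(\omega)&=\epsilon\left[\bra\psi G(\omega)\ket u+\bra uG(\omega)\ket\psi\right],&&\omega\in Q,\label{Pi}\\
S(\pm\omega)&=\bra{e_\pm}\mathcal A(\omega)\ket{e_\pm},\qquad e_\pm=\epsilon\psi\pm\omega u,&&\omega>0,\label{S}
\end{align}
where $\mathcal A=i(G-G^\dagger)/2\omega$. Cooling and heating are thus governed by the same operator. By Eq.~(\ref{Gbound}) it satisfies $0\le\mathcal A\le1/(2\kappa\omega^2)$.

The Herglotz theorem \cite{teschl} states that a function analytic in the upper half plane, with nonpositive imaginary part and modulus at most $C/\im\zeta$, is an integral of $1/(\zeta-V)$ against a positive measure of mass at most $C$ on the real $V$ axis. Applied to $\bra fG\ket f$, it gives a positive operator-valued measure $E$, with $E(\mathbb R)\le1$, such that
\begin{equation}\label{herglotz}
G(\omega)=\int\frac{E(dV)}{\omega^2+2i\kappa\omega-V},\qquad
\mathcal A(\omega)=\int\frac{2\kappa\,E(dV)}{(\omega^2-V)^2+4\kappa^2\omega^2}.
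\end{equation}
At any nonlinearity the cavity therefore responds like a superposition of oscillators that differ in stiffness $V$ but all have the friction $2\kappa$.

The total strength of these oscillators is bounded in terms of $\bar n$. Equation (\ref{Pi}) reads $\Pi=\Tr(XG)$ with $X=\epsilon(\ket u\bra\psi+\ket\psi\bra u)$. This operator has rank at most two, with eigenvalues $\epsilon\,\re\langle\psi|u\rangle\pm W$, where $W^2=\epsilon^2[\|u\|^2-(\im\langle\psi|u\rangle)^2]$. Their product is nonpositive by the Cauchy--Schwarz inequality, so the trace norm of $X$ is $2W$. Using the values given below Eq.~(\ref{u}), we get for all $\eta$, $\Delta$, $\epsilon$ and all $\omega\in Q$
\begin{equation}\label{main}
|\Pi(\omega)|\le\frac{2W}{\im\zeta},\qquad W=\sqrt{\bar n(\epsilon^2-\kappa^2\bar n)}\le\Phi .
\end{equation}

To see when this bound is attained, we derive the linearized theory as a limit. From $Bc^\dagger=c^\dagger(B+\eta d)$ and $(B+\eta d)d=dB$ we get $Bc^\dagger u=0$. It follows that $(\omega-K)(\omega c^\dagger u+B^\dagger u)=c^\dagger(\zeta-BB^\dagger)u$, that is, $G(\zeta-BB^\dagger)u=u$. By Eq.~(\ref{rec}),
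\begin{equation}
(BB^\dagger u)_k=v_ku_k,\qquad v_k=|z_k|^2+\eta kz_k+2\eta\epsilon^2/z_{k+1}.
\end{equation}
For any real $V_0$, Eq.~(\ref{Gbound}) then gives the error estimate
\begin{equation}\label{err}
\Big\|Gu-\frac{u}{\zeta-V_0}\Big\|\le\frac{\big(\sum_k|v_k-V_0|^2|u_k|^2\big)^{1/2}}{|\zeta-V_0|\,\im\zeta}.
\end{equation}

Let $\eta\to0$ with $\eta\epsilon^2$ and $g^2\epsilon^2$ fixed. Suppose that the cavity is monostable, meaning that the classical equation $\mu[\kappa^2+(\Delta+\mu)^2]=2\eta\epsilon^2$ has a single real root $\mu$. Outside any neighborhood of $\eta k=\mu$, the ratio $p_{k+1}/p_k$ in Eq.~(\ref{rec}) is then uniformly above one for smaller $k$ and uniformly below one for larger $k$. Hence $\eta k\to\mu$, together with all its moments. Put
\begin{equation}
\delta=\Delta+\mu,\qquad V_0=\delta^2+\kappa^2+2\mu\delta .
\end{equation}
Then $z_k\to\delta-i\kappa$ and $v_k\to V_0$ in mean square with respect to the weights $|u_k|^2/\bar n$. Since $\epsilon\psi=\hat zu$, Eqs.~(\ref{Pi}), (\ref{S}) and (\ref{err}) give in this limit
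\begin{equation}\label{lin}
\Pi=\frac{2\bar n\delta}{\zeta-V_0},\qquad
S(\pm\omega)=\frac{2\kappa\bar n[(\delta\pm\omega)^2+\kappa^2]}{|\zeta-V_0|^2},\qquad
W=\bar n|\delta|=\frac{2\kappa|\delta|}{\delta^2+\kappa^2}\,\Phi .
\end{equation}
The first two are the known linearized expressions \cite{laflamme,diaz}. They are exact for $\eta=0$.

Any pair $\delta>0$, $V_0>0$ can be realized by a choice of $\mu$ and $\Delta$, whereas a linear cavity is restricted to $V_0=\delta^2+\kappa^2$. The other classical roots are $\mu+t$ with $t^2+(2\delta+\mu)t+V_0=0$. They are complex exactly when
\begin{equation}\label{mono}
\big|2\delta-\sqrt{\delta^2+\kappa^2}\big|<\sqrt{V_0}<2\delta+\sqrt{\delta^2+\kappa^2}.
\end{equation}
Below, a bound is called \emph{attained} if Eq.~(\ref{lin}) gives equality at a point obeying Eq.~(\ref{mono}). Exact steady states then come arbitrarily close to it. Outside this range, Eq.~(\ref{lin}) is the usual description of one branch of a bistable cavity, and that branch may be only metastable.

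\section{Dynamics of the mirror}

We begin with NMS, and neglect $\Gamma_m\ll\kappa$. Consider first Eq.~(\ref{lin}) with $\delta>0$ at the resonance $V_0=\Omega^2+\kappa^2$, and let $\Omega>\kappa/2$. The zeros of $D$ are given by
\begin{equation}\label{ep}
\left(\omega+\frac{i\kappa}2\right)^2=\Omega^2-\frac{\kappa^2}4\pm\sqrt{\Omega\,(4g^2W-\kappa^2\Omega)} .
\end{equation}
At $4g^2W=\kappa^2\Omega$ the mechanical and optical eigenfrequencies meet at $\im\omega=-\kappa/2$, and beyond this point they split in frequency. As in \cite{dobrindt,kumar}, this is what we mean by the onset of NMS.

For the exact response, consider the region $\mathcal R=\{\omega\in Q:\im\zeta>\kappa\Omega\}$. It contains $\Omega$, and its boundary passes through $\Omega-i\kappa/2$. On the closure of $\mathcal R$, Eq.~(\ref{main}) gives $|2\Omega g^2\Pi|\le4g^2W/\kappa$. The boundary is the curve $\omega=\Omega t+i\kappa(1/(2t)-1)$ with $t>0$, on which $\im\omega^2=\kappa\Omega(1-2t)$. For $t\ge1$ this gives $|\omega^2-\Omega^2|\ge\kappa\Omega$. For $t<1$ we also have $\re(\Omega^2-\omega^2)\ge\Omega^2(1-t)$, so that
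\begin{equation}
|\omega^2-\Omega^2|^2\ge\Omega^4(1-t)^2+\kappa^2\Omega^2(1-2t)^2\ge\frac{\kappa^2\Omega^4}{\Omega^2+4\kappa^2}.
\end{equation}
At infinity $|\omega^2-\Omega^2|$ diverges. By Rouch\'e's theorem, $D$ has exactly one zero in $\mathcal R$, and none on its boundary, whenever
\begin{equation}\label{nms}
4g^2W<\frac{\kappa^2\Omega}{\sqrt{1+4\kappa^2/\Omega^2}} .
\end{equation}
The mechanical eigenfrequency then stays separated from all the others, and there is no NMS. Since $W\le\Phi$, \emph{no Kerr medium and no detuning can produce NMS if Eq.~(\ref{nms}) holds with $\Phi$ in place of $W$.}

Comparison with Eq.~(\ref{ep}) shows that the threshold for $W$ is sharp up to a relative correction $2\kappa^2/\Omega^2$. For $\Omega\gg\kappa$ a linear cavity has $\delta=\Omega$ and needs $\Phi\simeq\kappa\Omega^2/8g^2$. By Eq.~(\ref{mono}), a monostable Kerr cavity allows $\delta$ down to about $\Omega/3$, and needs one third of this power. The value $\Phi=\kappa^2\Omega/4g^2$ is reached at $\delta=\kappa$, which for $\Omega\gg\kappa$ lies on a branch of the bistable cavity.

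The inhibition found in \cite{kumar} concerns $\eta>0$ at fixed $\epsilon$ and $\Delta$. Let $\Delta\ge\kappa$. Every ratio $p_{k+1}/p_k$ with $k\ge1$ strictly decreases with $\eta$, while $p_1/p_0$ is constant. Hence $\bar n$ strictly decreases, from $\epsilon^2/(\Delta^2+\kappa^2)$ at $\eta=0$ to $\epsilon^2/(\Delta^2+\kappa^2+2\epsilon^2)$ as $\eta\to\infty$. In this range $\bar n\le\epsilon^2/2\kappa^2$, where $W$ increases with $\bar n$. So $W$ falls strictly with $\eta$, between the values
\begin{equation}\label{block}
W_0=\frac{\epsilon^2\Delta}{\Delta^2+\kappa^2}\qquad\text{and}\qquad
W_\infty=\frac{\epsilon^2\sqrt{\Delta^2+2\epsilon^2}}{\Delta^2+\kappa^2+2\epsilon^2}<\frac{\epsilon}{\sqrt2}.
\end{equation}
If $W_\infty$ satisfies Eq.~(\ref{nms}), any splitting present at $\eta=0$ is absent for all $\eta$ beyond a finite value. This is a precise form of the suppression of NMS by photon blockade.

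We turn to backaction cooling. At $\omega=\Omega$ we have $\im\zeta=2\kappa\Omega$, and Eq.~(\ref{main}) gives
\begin{equation}\label{damp}
|\Gamma_{opt}|\le\frac{2g^2W}{\kappa\Omega}\le\frac{2g^2\Phi}{\kappa\Omega}.
\end{equation}
For the linearized response this can be read off from Eq.~(\ref{lin}). What we have shown is that no non-Gaussian effect can exceed it. In Eq.~(\ref{lin}) the first inequality is an equality when $V_0=\Omega^2$, and the second when $\delta=\kappa$. By Eq.~(\ref{mono}), the bound in terms of $\Phi$ is attained for $2-\sqrt2<\Omega/\kappa<2+\sqrt2$. For all smaller $\Omega/\kappa$, the choice $\delta=\kappa/\sqrt3$ is monostable and gives $\sqrt3/2$ of the bound.

A linear cavity with $\Delta=\sqrt{\Omega^2-\kappa^2}$ saturates the first inequality. At this detuning, if $\Omega\ge\sqrt2\kappa$, the monotonicity of $W$ gives
\begin{equation}\label{reduce}
\frac{\Gamma_{opt}(\eta)}{\Gamma_{opt}(0)}\le\frac{W}{W_0}<1\qquad\text{for all }\eta>0\text{ and all }\epsilon .
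\end{equation}
A repulsive medium thus always reduces the damping if the detuning is kept at this value.

The final phonon number also depends on the heating rate, and here we use the common form of the two rates in Eq.~(\ref{S}). Fix a target $0<N<n_{th}$. By Eq.~(\ref{nf}), a stable mirror has $n_f\le N$ exactly when
\begin{equation}\label{target}
\Gamma_m(n_{th}-N)\le g^2[NS(\Omega)-(N+1)S(-\Omega)]=g^2\,\Tr[\mathcal A(\Omega)Y],
\end{equation}
where $Y=N\ket{e_+}\bra{e_+}-(N+1)\ket{e_-}\bra{e_-}$. This operator has at most one positive eigenvalue. Hence $\Tr(\mathcal AY)\le\lambda/(2\kappa\Omega^2)$, where $\lambda$ is the supremum of $\bra\xi Y\ket\xi$ over unit vectors $\xi$.

To bound $\lambda$, note that $U=\hat z^\dagger\hat z^{-1}$ is unitary and that $u=(i\epsilon/2\kappa)(1-U)\psi$. Put
\begin{equation}
m=2N+1,\qquad s=\Omega/2\kappa,\qquad M=\sqrt{m^2+s^2}.
\end{equation}
The overlaps $\xi_1=\langle\xi|\psi\rangle$ and $\xi_2=\langle\xi|U\psi\rangle$ have modulus at most one, and $\langle\xi|e_\pm\rangle=\epsilon[\xi_1\pm is(\xi_1-\xi_2)]$. Completing the square and writing $r=|\xi_1|$, we get
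\begin{equation}
\frac{\bra\xi Y\ket\xi}{\epsilon^2}=(m^2-1)r^2-|(is-m)\xi_1-is\xi_2|^2\le(m^2-1)r^2-[\max(Mr-s,0)]^2 .
\end{equation}
The right side increases up to $r=Ms/(1+s^2)$ and decreases afterwards. This point lies at $r\ge1$ exactly when $m^2\ge2+s^{-2}$. The maximum over $0\le r\le1$ is therefore
\begin{equation}\label{f}
f_N=\begin{cases}
2s\sqrt{m^2+s^2}-1-2s^2,&N(N+1)\ge\frac14+\kappa^2/\Omega^2,\\[4pt]
4N(N+1)\,\Omega^2/(\Omega^2+4\kappa^2),&\text{otherwise}.
\end{cases}
\end{equation}
Thus $\lambda\le\epsilon^2f_N$. \emph{For every Kerr medium and every detuning, cooling to $N$ phonons requires}
\begin{equation}\label{power}
g^2\Phi\ge\frac{\Gamma_m(n_{th}-N)\,\Omega^2}{f_N}.
\end{equation}

To test this bound, put $V_0=\Omega^2$ in Eq.~(\ref{lin}). Then
\begin{equation}
NS(\Omega)-(N+1)S(-\Omega)=\frac{\Phi}{\Omega^2}\left[\frac{2m\Omega\delta-\Omega^2}{\delta^2+\kappa^2}-1\right].
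\end{equation}
At $\delta=\kappa(s+M)/m$, which exceeds $\kappa$, the bracket equals $2sM-1-2s^2$. This is the first line of Eq.~(\ref{f}). Condition (\ref{mono}) holds if $\delta<\Omega<3\delta$. As $\Omega/\delta=2sm/(s+M)$, it is enough that $m\le3$ and $4s^2(m-1)>m$. Consequently Eq.~(\ref{power}) is attained, and gives the optimum over all Kerr media, whenever
\begin{equation}\label{range}
\Omega\ge2\kappa,\qquad\tfrac14+\kappa^2/\Omega^2\le N(N+1)\le2 .
\end{equation}

As $\Omega/\kappa\to\infty$, both lines of Eq.~(\ref{f}) tend to $4N(N+1)$, so the bound becomes sharp for every fixed $0<N\le1$. For a linear cavity, the inequality $(\Delta^2+\kappa^2)[(\Delta-\Omega)^2+\kappa^2]\ge\kappa^2\Omega^2$ gives $S(\Omega)\le4\Phi/\Omega^2$. Its analogue of $f_N$ is therefore at most $4N$, and this value is approached at $\Delta=\Omega$. In the resolved sideband limit, the best Kerr medium thus lowers the cooling power by exactly the factor $N+1$ for $N\le1$, and by at most this factor for larger $N$.

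Finally we consider experimental parameters. The values in \cite{kumar}, $\Omega=2\pi\times73.5$~MHz, $\eta=2\pi\times3$~MHz and $\eta\bar n=0.04\,\Omega$, correspond to about one intracavity photon. Linearization is not controlled there, while Eqs.~(\ref{main}) and (\ref{block}) still apply. The values in \cite{diaz}, modeled on the experiment \cite{zoepfl}, are in our notation $\Omega=2\pi\times0.3$~MHz, $\kappa=2\pi\times1.5$~MHz, $\eta=-2\pi\times0.08$~MHz and $g=2\pi\times1.7$~kHz. The drive is at the onset of bistability, $\Phi\simeq6.8\times10^7$~s$^{-1}$, with about eleven photons at the critical point. There the linearized formula gives $\Gamma_{opt}\simeq2\pi\times119$~Hz. Equation (\ref{damp}) shows that at this power the exact damping is below $2\pi\times140$~Hz, whatever the detuning and the Kerr coefficient.

\section{Conclusions}

We have derived an exact representation of the radiation pressure noise and response of a driven Kerr cavity. It gives limits on NMS, optical damping and cooling power that hold at every nonlinearity. At the detuning suited to a linear cavity, a repulsive medium always reduces the damping. When the detuning is optimized, a Kerr medium lowers the power needed for both NMS and ground state cooling. Wherever our bounds are attained, they are attained by a weak nonlinearity with many photons, so photon blockade offers no advantage there.

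The results assume a single coherent drive and vacuum optical noise, and they keep the mirror self-energy to order $g^2$. Outside the stated ranges the bounds remain valid, but we have not shown that a true steady state reaches them. We have also not proved that the backaction floor of the linearized theory, $n_f(n_f+1)\ge\kappa^2/4\Omega^2$ for $\Gamma_m\to0$, holds at arbitrary nonlinearity.

\end{document}
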